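\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\uL}{\underline{L}}
\newcommand{\ur}{\underline{\varrho}}
\newcommand{\cP}{\mathcal P}
\newcommand{\QN}{\mathcal Q_{\rm N}^{2}}
\newcommand{\MN}{M_{\rm N}}
\newcommand{\im}{\operatorname{Im}}
\numberwithin{equation}{section}

\begin{document}

\title{Massless Dirac fields in LRS spacetimes: phase integrability, classification and complete wormholes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the massless Einstein--Dirac solutions on locally rotationally symmetric (LRS) spacetimes whose vector and axial currents lie in the radial two-plane. Alignment, symmetry inheritance and regularity of the spinor are not assumed. The phase of the spinor obeys an integrability condition that is absent from the covariant fluid equations. For a regular spinor of any mass, this condition allows curved sheets only when the current is parallel to a timelike Killing vector. The recently obtained polar configurations on the spherical and hyperbolic charged NUT metrics therefore come from no spinor, even locally. Four families of massless solutions remain. Three are explicit and have flat sheets. The fourth is stationary, and we determine its global behaviour for all initial data. It contains a three-parameter family of smooth, geodesically complete wormholes on $\mathbb R\times S^3$, each supported by one neutral, single-valued Dirac field obeying the dominant energy condition. All its other members are singular. Finally, we show that two Dirac fields, given in closed form, source every charged Taub--NUT (Brill) metric globally and across its horizons.
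\end{abstract}

\section{Introduction}

A self-gravitating spinor field is more tightly constrained than a fluid with the same stress tensor. Besides a density and a velocity it carries a phase, and the Dirac equation restricts the gradient of that phase. The effect is familiar in spherical symmetry, where solutions are built from several spinors \cite{FSY,BSK}. Vignolo and Fabbri \cite{VF} recently showed, by comparing mixed derivatives of the phase, that a single stationary spinor cannot have spherically symmetric bilinears.

Locally rotationally symmetric (LRS) spacetimes offer more room, because their sheets can twist. The polar form of the Dirac field was combined with the $(1+1+2)$ formalism in Ref.~\cite{Vignolo25} and extended to coplanar frames in Refs.~\cite{Coplanar,Esposito}. Bittencourt, Carloni, De Maria and Dunsby \cite{BCDD} then integrated the massless covariant equations when the current has vorticity $\Omega\neq0$ and sheet twist $\xi\neq0$. They assumed a regular spinor whose bilinears inherit the symmetry. Their regular orbits give the horizonless charged Taub--NUT metric of Brill \cite{Brill} and a hyperbolic counterpart. They left open the existence of a single-valued spinor, geodesic completeness, the non-perfect LRS~II sector, and the global analysis of the non-perfect LRS~I sector.

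Here we settle these questions by working with the spinor itself. We assume only that the field is \emph{radial}, meaning that its vector and axial currents are tangent to the preferred Lorentzian two-plane. This covers the aligned and coplanar frames, and also Weyl and other singular spinors.

We first show that, for a regular spinor of any mass, a nonzero sheet curvature $k$ forces $\Omega\neq0$ and $\xi=0$. This changes the interpretation of the main result of Ref.~\cite{BCDD}. The polar variables found there solve the covariant equations, but for $k\neq0$ they are not the bilinears of any solution of the Dirac equation. We then list all radial massless solutions. The only ones with curved sheets form a stationary family, and we find exactly which of its members are nonsingular. These are geodesically complete wormholes with a single neutral spinor as source. Lastly, we recover the Brill metric, for every mass and charge, as an Einstein--Dirac solution with two Dirac fields.

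Some of the solutions with flat sheets are classical. Colliding neutrino fields were studied by Griffiths \cite{Griffiths}, and single Weyl fields with twisting rays by Trim and Wainwright \cite{TW}. We claim no novelty for those metrics. Geodesically complete NUT wormholes are known with a Maxwell field \cite{CGG} or a phantom scalar \cite{Nozawa} as source. A solution on the Hopf bundle with two spinors and a cosmological constant appears in Ref.~\cite{Dzh}. The device of adding several spinors to obtain a symmetric stress tensor is borrowed from Refs.~\cite{FSY,BSK}. To our knowledge, the classification, the wormholes and the two-field source given below are new.

Section~\ref{sec:setup} sets up the geometry and the spinor equations, and Section~\ref{sec:phase} derives the consequences of phase integrability. Section~\ref{sec:local} gives the local classification. Section~\ref{sec:global} treats global regularity, and Section~\ref{sec:brill} constructs the source of the Brill metric. Section~\ref{sec:conclusion} concludes.

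The signature is $(+---)$, and the field equations are $G_{ab}=T_{ab}$. Spinors are classical, smooth and neutral. Two-spinor conventions follow Ref.~\cite{PR}.

\section{Geometrical setup and radial spinor fields}
\label{sec:setup}

\subsection{Metric and null frame}

We consider the metrics
\begin{equation}
g=f\,\vartheta^2+2\vartheta\,dr-H^2d\Sigma_k^2,
\label{metric}
\end{equation}
where
\[
\vartheta=dv+\frac{in}{\cP}(\zeta\,d\bar\zeta-\bar\zeta\,d\zeta),\qquad
d\Sigma_k^2=\frac{2\,d\zeta\,d\bar\zeta}{\cP^2},\qquad \cP=1+\tfrac12k\zeta\bar\zeta .
\]
Here $k\in\{0,\pm1\}$, and $n$ is the NUT parameter. If $n=0$, the functions $f$ and $H>0$ may depend on $v$ and $r$. If $n\neq0$, they depend only on $r$. A prime denotes $\partial_r$.

Goode and Wainwright \cite{GW,VdB} showed that every LRS metric of Petrov type D belongs locally to one of four classes. Class A (LRS~II) is \eqref{metric} with $n=0$. Classes B1, B2 and B3 are \eqref{metric} with $n\neq0$ and $f>0$, $f<0$ and $f\equiv0$, respectively. We take \eqref{metric} as our definition of an LRS metric. Its form is preserved by the rescaling
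\begin{equation}
(v,r,n,f)\mapsto(Cv,\;r/C,\;Cn,\;f/C^2),\qquad C\neq0,
\label{scaling}
\end{equation}
and by $(\zeta,n)\mapsto(\bar\zeta,-n)$. We may therefore take the null tetrad
\begin{equation}
L=\partial_r,\qquad \uL=\partial_v-\tfrac12f\partial_r,\qquad M=Z/H,\qquad Z:=\cP\,\partial_{\bar\zeta}-in\zeta\,\partial_v
\end{equation}
to be future directed and positively oriented. The radial plane is spanned by $L$ and $\uL$. The basic commutator is
\begin{equation}
[\bar Z,Z]=\tfrac12k(\bar\zeta Z-\zeta\bar Z)-2in\,\partial_v .
\label{comm}
\end{equation}
The others are $[\uL,L]=\frac12f'L$, $[L,M]=-(L\ln H)M$ and $[\uL,M]=-(\uL\ln H)M$.

Let $(o,\iota)$ be the dyad with $L=o\bar o$, $\uL=\iota\bar\iota$ and $M=o\bar\iota$. The commutators determine the connection:
\begin{equation}
\nabla_bo_A=\Gamma_bo_A+\varrho M_b\iota_A,\qquad
\nabla_b\iota_A=-\Gamma_b\iota_A-\ur\,\bar M_bo_A,
\label{connection}
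\end{equation}
where
\begin{gather*}
\varrho=-L\ln H+\frac{in}{H^2},\qquad \ur=\uL\ln H+\frac{inf}{2H^2},\\
\Gamma(L)=\frac{in}{2H^2},\quad \Gamma(\uL)=\frac{f'}4+\frac{inf}{4H^2},\quad
\Gamma(M)=-\frac{k\zeta}{4H},\quad \Gamma(\bar M)=\frac{k\bar\zeta}{4H}.
\end{gather*}
By isotropy, $G(L,M)=G(\uL,M)=G(M,M)=0$, and the other components of the Einstein tensor depend only on $v$ and $r$. For $n\neq0$, with $W:=fH^2$, they are determined by (Appendix~\ref{app})
\begin{align}
G(L,L)&=\frac{2n^2}{H^4}-\frac{2H''}{H},& G(\uL,\uL)&=\frac{f^2}{4}G(L,L),\label{Gnull}\\
G(L,\uL)&=\frac{k-(fHH')'}{H^2}+\frac{2n^2f}{H^4},& R&=\frac{W''-2k}{H^2}-fG(L,L).\label{Gtrace}
\end{align}

\subsection{Dirac equation and stress tensor}

A Dirac field of mass $m$ is a pair $(\chi_A,\bar\eta^{A'})$ satisfying
\begin{equation}
\nabla^{AA'}\chi_A=\tfrac{m}{\sqrt2}\,\bar\eta^{A'},\qquad \nabla^{AA'}\eta_A=\tfrac{m}{\sqrt2}\,\bar\chi^{A'} .
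\end{equation}
After absorbing a positive constant into the field, its stress tensor is
\begin{equation}
T=T[\chi]-T[\eta],\qquad T[\chi]_{ab}=\im\left(\bar\chi_{A'}\nabla_b\chi_A+\bar\chi_{B'}\nabla_a\chi_B\right).
\end{equation}
The exchange $\chi\leftrightarrow\eta$ (charge conjugation) preserves the Dirac equation and reverses $T$. Our results therefore do not depend on the sign convention for $T$.

The vector and axial currents are $\chi\bar\chi\pm\eta\bar\eta$. The field is thus radial exactly when each of $\chi$ and $\eta$ is pointwise proportional to $o$ or to $\iota$. It is \emph{regular} where $\chi_A\eta^A\neq0$, and \emph{singular} elsewhere.

Define $Z_j:=Z-\frac14jk\zeta$, so that $Z_{i+j}(h_1h_2)=(Z_ih_1)h_2+h_1Z_jh_2$. For $\chi=\varphi_1o$ and $\eta=\varphi_2\iota$, equation~\eqref{connection} turns the Dirac equation into
\begin{align}
\varphi_1'+\Big(\frac{H'}{H}-\frac{in}{2H^2}\Big)\varphi_1&=\frac{m}{\sqrt2}\bar\varphi_2,& Z_1\varphi_1&=0,\label{D1}\\
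\uL\varphi_2+\Big(\frac{\uL H}{H}-\frac{f'}{4}+\frac{inf}{4H^2}\Big)\varphi_2&=-\frac{m}{\sqrt2}\bar\varphi_1,& Z_1\bar\varphi_2&=0.\label{D2}
\end{align}
It also gives
\begin{align*}
\bar\chi_{A'}\nabla_b\chi_A&=L_a\,\bar\varphi_1(\nabla_b+\Gamma_b)\varphi_1+\varrho|\varphi_1|^2\bar M_aM_b,\\
\bar\eta_{A'}\nabla_b\eta_A&=\uL_a\,\bar\varphi_2(\nabla_b-\Gamma_b)\varphi_2-\ur|\varphi_2|^2M_a\bar M_b .
\end{align*}
Put $\sigma[\varphi]:=\im(\bar\varphi\varphi')-n|\varphi|^2/(2H^2)$. Using the equations on the right of \eqref{D1} and \eqref{D2}, we find
\begin{equation}
\begin{aligned}
T[\chi](\uL,\uL)&=2\im(\bar\varphi_1\partial_v\varphi_1)-f\sigma[\varphi_1],& T[\eta](L,L)&=2\sigma[\varphi_2],\\
T[\chi](M,\bar M)&=n|\varphi_1|^2/H^2,& T[\eta](M,\bar M)&=-nf|\varphi_2|^2/(2H^2),\\
T[\chi](\uL,M)&=\tfrac i2M|\varphi_1|^2,& T[\eta](L,M)&=-\tfrac i2M|\varphi_2|^2 .
\end{aligned}
\label{Tcomp}
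\end{equation}
The only other independent nonzero component is $T(L,\uL)$. For $m=0$ each part is traceless, so $T(L,\uL)=T(M,\bar M)$.

\section{Compatibility with the spinor phase}
\label{sec:phase}

\subsection{The integrability condition}

By \eqref{comm}, a real function $F$ with $ZF=0$ satisfies $n\,\partial_vF=0$. Now let $h=|h|e^{i\alpha}$ be nowhere zero, with $Z_jh=0$ and $Z|h|=0$. Then $Z\alpha=-\frac i4jk\zeta$ and $\bar Z\alpha=\frac i4jk\bar\zeta$. Applying \eqref{comm} to $\alpha$ gives
\[
-\tfrac i2jk\cP=-\tfrac i4jk^2|\zeta|^2-2in\,\partial_v\alpha ,
\]
that is,
\begin{equation}
4n\,\partial_v\alpha=jk .
\label{phase}
\end{equation}
If $n=0$ and $j\neq0$, this forces $k=0$. This is the mechanism of Ref.~\cite{VF}. If $n\neq0$, it fixes the frequency instead:
\begin{equation}
h=h_0(r)\,e^{ij\omega v},\qquad \omega:=\frac{k}{4n}.
\label{freq}
\end{equation}
To see this, note that $Z$ annihilates the real functions $|h|$ and $\alpha-j\omega v$.

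\subsection{Regular spinors of arbitrary mass}
\label{sec:regular}

Up to charge conjugation, a regular radial field is $\chi=\varphi_1o$, $\eta=\varphi_2\iota$ with $\varphi_1\varphi_2\neq0$. We write $T=\varsigma(T[\chi]-T[\eta])$, where $\varsigma=\pm1$ records the conjugation.

The Einstein equations $T(L,M)=T(\uL,M)=0$ and \eqref{Tcomp} give $Z|\varphi_1|=Z|\varphi_2|=0$. Equation~\eqref{phase} therefore applies, with $j=1$, to $\varphi_1$ and $\bar\varphi_2$. If $n=0$, then $k=0$.

If $n\neq0$, then $\varphi_1e^{-i\omega v}$ and $\varphi_2e^{i\omega v}$ depend only on $r$. In particular, symmetry inheritance follows from the field equations. Set $\sigma_0:=\frac{m}{\sqrt2}\im(\bar\varphi_1\bar\varphi_2)$. Multiplying the radial equations in \eqref{D1} and \eqref{D2} by $\bar\varphi_1$ and $\bar\varphi_2$, and taking imaginary parts, yields
\[
\sigma[\varphi_1]=\sigma_0,\qquad f\sigma[\varphi_2]=2\sigma_0-2\omega|\varphi_2|^2 .
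\]
Hence
\begin{equation}
\varsigma\,T(\uL,\uL)=2\omega|\varphi_1|^2-f\sigma_0,\qquad \varsigma f\,T(L,L)=4\omega|\varphi_2|^2-4\sigma_0 .
\label{Tnull}
\end{equation}
The mass cancels from $T(\uL,\uL)-\frac14f^2T(L,L)$, which must vanish by \eqref{Gnull}. Thus
\begin{equation}
k\left(2|\varphi_1|^2-f|\varphi_2|^2\right)=0 .
\label{key}
\end{equation}

The current is
\[
J=|\varphi_1|^2L+|\varphi_2|^2\uL=|\varphi_2|^2\partial_v+\big(|\varphi_1|^2-\tfrac12f|\varphi_2|^2\big)\partial_r ,
\]
and the spin points along $|\varphi_1|^2L-|\varphi_2|^2\uL$. The twists of $L$ and $\uL$ are $n/H^2$ and $nf/(2H^2)$. Up to signs and a common nonzero factor, the vorticity and sheet twist in the spinor frame are therefore
\begin{equation}
\Omega\propto n\big(2|\varphi_1|^2+f|\varphi_2|^2\big),\qquad \xi\propto n\big(2|\varphi_1|^2-f|\varphi_2|^2\big).
\label{twists}
\end{equation}
We have proved the following.

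\paragraph{Phase obstruction.} \emph{Let a regular radial Dirac field of any mass source the metric \eqref{metric}, with $k\neq0$. Then $n\neq0$, $f>0$, and $J$ is parallel to the timelike Killing vector $\partial_v$. In particular, $\Omega\neq0$ and $\xi=0$.}

\medskip
The regular orbits of Ref.~\cite{BCDD}, those with $|B|<|a|$ in its notation, have $\xi\neq0$ and $k=\pm1$. They therefore correspond to no spinor on any open set. Only the orbits with $a+B\cos[2(s_x-s_u)]=0$, which have $k=0$, can be realized. Likewise, the coplanar LRS~III models of Refs.~\cite{Coplanar,Esposito} have $f<0$, so they can describe a spinor only in the Bianchi~II case $k=0$.

\subsection{Singular massless spinors}
\label{sec:singular}

From now on $m=0$. Define
\begin{equation}
\varphi_0:=H^{-1}e^{is/2},\qquad s'=n/H^2,
\end{equation}
where $s$ depends only on $r$. By \eqref{D1}, the Weyl fields along $o$ are exactly the fields $\varphi_0h\,o$ with $h'=0$ and $Z_1h=0$.

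For a finite collection of them, set
\begin{equation}
S:=\sum\pm|h_i|^2,\qquad I:=\sum\pm\im(\bar h_i\,\partial_vh_i),
\end{equation}
with the upper sign for components of type $\chi$ and the lower sign for type $\eta$. By \eqref{Tcomp}, the nonzero components of the total stress tensor are
\begin{equation}
T(L,\uL)=T(M,\bar M)=\frac{nS}{H^4},\qquad T(\uL,\uL)=\frac{2I}{H^2},\qquad T(\uL,M)=\frac{i\,ZS}{2H^3}.
\label{Tsum}
\end{equation}
The Einstein equations imply $ZS=ZI=0$, and hence $n\,\partial_vS=0$. Since $T(L,L)=0$, equation~\eqref{Gnull} also gives $nI=0$.

Consider now one Dirac field, $\chi=\varphi_0h_1o$ and $\eta=\varphi_0h_2o$, so that $S=|h_1|^2-|h_2|^2$. We show that $T\neq0$ requires $k=0$.

\paragraph{The case $S\neq0$.} Put $D:=\bar Z+\frac14k\bar\zeta$. For any solution of $Z_1h=0$, direct use of \eqref{comm} gives
\begin{equation}
\bar Z|h|^2=\bar h\,Dh,\qquad Z_{-1}\bar h=\overline{Dh},\qquad Z_3Dh=\tfrac12kh+2in\,\partial_vh .
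\label{identities}
\end{equation}
Thus $\bar ZS=0$ means that $Dh_1=q\bar h_2$ and $Dh_2=q\bar h_1$, where $q=(h_1Dh_2-h_2Dh_1)/S$. Apply $Z_3$ and write $\nu:=Z_4q$. This gives
\begin{equation}
\tfrac12kh_1+2in\,\partial_vh_1=\nu\bar h_2+|q|^2h_1,\qquad
\tfrac12kh_2+2in\,\partial_vh_2=\nu\bar h_1+|q|^2h_2 .
\end{equation}
Multiply these equations by $\bar h_1$ and $\bar h_2$ and subtract. Since $n\,\partial_vS=nI=0$, we obtain $|q|^2=k/2$. This excludes $k=-1$.

If $k=1$, then $q\neq0$, and the equations reduce to $2in\,\partial_vh_1=\nu\bar h_2$ and $2in\,\partial_vh_2=\nu\bar h_1$. The operator $Z_1$ annihilates their left-hand sides, so
\[
(Z_2\nu)\bar h_2+\nu\bar qh_1=0,\qquad (Z_2\nu)\bar h_1+\nu\bar qh_2=0 .
\]
The same combination now gives $\nu\bar qS=0$, so $\nu=0$. Consequently $n\,\partial_vh_i=0$, and hence $n\,\partial_vq=0$. But $Z_4q=0$ and $|q|$ is a nonzero constant. Equation~\eqref{phase} with $j=4$ then gives $k=0$, a contradiction.

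\paragraph{The case $S\equiv0$.} Here $T\neq0$ requires $I\neq0$, and therefore $n=0$. The ratio $h_2/h_1=e^{i\alpha}$ is annihilated by $Z$, so $\alpha=\alpha(v)$ and $I=-|h_1|^2\partial_v\alpha$. From $ZI=0$ we get $Z|h_1|=0$. Equation~\eqref{phase} again gives $k=0$.

\paragraph{Fields along $\iota$.} If $n=0$, we interchange the two null directions by adapting $v$ to the other one. If $n\neq0$ and $f\neq0$, the substitution $v\mapsto-v-2\int dr/f$, $n\mapsto-n$ does the same. If $n\neq0$ and $f\equiv0$, then \eqref{Tcomp} gives $T(L,\uL)=0$, while $G(L,\uL)=k/H^2$. So $k=0$ in every case.

\section{Local classification of the massless solutions}
\label{sec:local}

We work on an open dense subset of the region $T\neq0$. It is chosen so that, near each of its points, the spinor has a fixed type, and each of $f$ and $S$ is either nowhere zero or identically zero.

\subsection{Degenerate sectors}

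If $n=0$, Section~\ref{sec:phase} gives $k=0$, and \eqref{Tcomp} gives $T(L,\uL)=T(M,\bar M)=0$. In double-null coordinates, $g=2e^{\Xi}dx\,dy-H^2d\Sigma_0^2$, these two Einstein equations are equivalent to
\[
\partial_x\partial_yH^2=0,\qquad \partial_x\partial_y(\Xi+\ln H)=0 .
\]
After relabelling $x$ and $y$, the solution is
\begin{equation}
g=\frac{2\,dx\,dy}{\sqrt{U+V}}-(U+V)\,d\Sigma_0^2,\qquad T=-\frac{U_{xx}\,dx^2+V_{yy}\,dy^2}{U+V},
\label{famA}
\end{equation}
with arbitrary functions $U(x)$ and $V(y)$.

Every such metric occurs. By \eqref{Tsum} with $v=x$, the amplitude $h=e^{-iU_x/2}$ supplies the first term of $T$. The other chiral component, taken along the opposite null direction, supplies the second in the same way. These are colliding plane neutrino fields \cite{Griffiths}, and they exhaust the non-perfect LRS~II sector.

If $n\neq0$ and $f\equiv0$, Section~\ref{sec:phase} again gives $k=0$. The metric is then the conformally flat plane wave
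\begin{equation}
g=2\vartheta\,dr-H(r)^2d\Sigma_0^2 .
\label{famB}
\end{equation}
Any $H$ occurs: take $\chi=0$ and $\eta=\varphi_0e^{i\alpha(r)}\iota$ with $2\alpha'=-H^2G(L,L)$.

\subsection{The rotating--twisting branch}

Let $n\neq0$ and $f\neq0$. For a regular field, equations \eqref{D1}, \eqref{D2} and \eqref{freq} integrate, up to constant phases, to
\begin{equation}
\varphi_1=\sqrt{N_1}\,\varphi_0\,e^{i\omega v},\qquad
\varphi_2=\sqrt{2N_2/f}\;\varphi_0\,e^{-i\omega(v+2\int dr/f)} .
\label{spinor}
\end{equation}
Here $N_1>0$ and $N_2$ are constants, and $N_2$ has the sign of $f$. Equations \eqref{Tcomp} and \eqref{Tnull} give
\begin{equation}
T(L,\uL)=\frac{\varsigma n(N_1+N_2)}{H^4},\qquad T(L,L)=\frac{8\varsigma\omega N_2}{f^2H^2},\qquad T(\uL,\uL)=\frac{2\varsigma\omega N_1}{H^2}.
\label{Treg}
\end{equation}
Condition \eqref{key} reads $k(N_1-N_2)=0$.

For $k=0$, both regular and singular fields therefore have $T(L,L)=T(\uL,\uL)=0$. We solve the resulting equations for general $k$, since this is needed in Section~\ref{sec:brill}. The equation $H''=n^2/H^3$ gives $H^2=r^2+n^2$ after a shift of $r$ and a rescaling \eqref{scaling}. The equation $R=0$ gives $W''=2k$. Hence
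\begin{equation}
H^2=r^2+n^2,\qquad f=\frac{k(r^2-n^2)-2\MN r+\QN}{r^2+n^2},\qquad G(L,\uL)=\frac{\QN}{H^4},
\label{brill}
\end{equation}
where the constant $\QN$ may have either sign.

Every such metric with $k=0$ and $\QN\neq0$ is realized by \eqref{spinor} with $\varsigma n(N_1+N_2)=\QN$. By \eqref{twists}, $|\Omega/\xi|=|N_1+N_2|/|N_1-N_2|$. The freedom in the ratio $\Omega/\xi$ noted in Ref.~\cite{BCDD} thus survives for flat sheets.

\subsection{The stationary branch}

It remains to treat $nk\neq0$. The field is then regular, $f>0$ and $N_1=N_2$. Put $c:=\varsigma N_1/n$. The rescaling \eqref{scaling} sends $c$ to $c/C^2$, so we may take $c=\pm1$. In the rest frame of the current, \eqref{Treg} gives the density and the principal pressures
\begin{equation}
\mu=\frac{kc}{W}+\frac{2n^2c}{H^4},\qquad p_\parallel=\frac{kc}{W}-\frac{2n^2c}{H^4},\qquad p_\perp=\frac{2n^2c}{H^4}.
\label{matter}
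\end{equation}
By \eqref{Gnull} and \eqref{Gtrace}, the Einstein equations are
\begin{equation}
W''=2k+\frac{2kc}{f},\qquad H''=\frac{n^2}{H^3}-\frac{kc}{f^2H},\qquad (fHH')'=k+\frac{2n^2(f-c)}{H^2}.
\label{einstein}
\end{equation}
Introduce $z:=\frac12H^2f'=\frac12W'-fHH'$. The first and third equations become
\begin{equation}
W''=2k+\frac{2kc}{f},\qquad f'=\frac{2zf}{W},\qquad z'=\frac{kc}{f}-\frac{2n^2f(f-c)}{W}.
\label{system}
\end{equation}
Given these, the second is equivalent to the constraint
\begin{equation}
\tfrac14W'^2-kW+n^2c^2=E,\qquad E:=z^2+n^2(f-c)^2+\frac{kcW}{f}.
\label{constraint}
\end{equation}
Along \eqref{system}, both sides of the constraint have derivative $kcW'/f$, so it propagates. Conversely, every solution of \eqref{system} and \eqref{constraint} with $W,f>0$ gives an Einstein--Dirac solution through \eqref{spinor}, with $N_1=N_2=|n|$.

This is the non-perfect LRS~I sector of Ref.~\cite{BCDD}, subject to one further condition. In the variables used there, $\mu+p_\parallel=-\frac12\rho(\hat\beta+\Omega)$ and $p_\perp=-\frac14\rho\Omega$, where $\rho$ is the polar modulus and $\hat\beta$ is the radial derivative of the chiral angle. Since $\Omega^2=n^2f/H^4$, equation~\eqref{matter} requires
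\begin{equation}
k/H^2=2\Omega(\hat\beta+\Omega).
\end{equation}

\paragraph{Classification.} \emph{Let a radial massless Dirac field source an LRS metric. Near each point of an open dense subset of the region $T\neq0$, the metric is one of the following:}
\begin{enumerate}
\item[(a)] \emph{a plane-symmetric metric \eqref{famA};}
\item[(b)] \emph{a plane wave \eqref{famB};}
\item[(c)] \emph{a planar charged NUT metric, that is, \eqref{brill} with $k=0$ and $n\QN\neq0$;}
\item[(d)] \emph{a stationary metric with $nk\neq0$ that solves \eqref{system} and \eqref{constraint}.}
\end{enumerate}
\emph{Every member of these four families has such a source.}

\section{Global regularity}
\label{sec:global}

We now follow every maximal solution of family (d) in the domain $W>0$, $f>0$. The system is invariant under $(r,z)\mapsto(-r,-z)$, so it is enough to study one end.

\subsection{Global existence for $k=c=1$}
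\label{sec:existence}

Suppose that $k=c=1$ and that $W'$ vanishes somewhere, say at $r=0$. The constraint gives
\begin{equation}
W_0=\frac{f_0}{1+f_0}\left[n^2-z_0^2-n^2(f_0-1)^2\right].
\end{equation}
The admissible data are therefore exactly the points of the open disc
\begin{equation}
(z_0/n)^2+(f_0-1)^2<1 .
\label{disc}
\end{equation}
Since $E'=W'/f$, we have the identity
\begin{equation}
\left(\frac EW\right)'=-\frac{W'}{W^2}\left[z^2+n^2(f-1)^2\right].
\label{monotone}
\end{equation}
For $r>0$ we have $W'>0$, because $W''>2$. Hence $E/W\leq\varepsilon_0:=E_0/W_0$. Every term in $E$ is nonnegative, so
\begin{equation}
\frac1f\leq\varepsilon_0,\qquad z^2+n^2(f-1)^2\leq\varepsilon_0W,\qquad 2<W''\leq2+2\varepsilon_0 .
\label{bounds}
\end{equation}
In particular, $W_0+r^2\leq W\leq W_0+(1+\varepsilon_0)r^2$. On bounded intervals the solution stays in a compact subset of its domain. It therefore exists for all $r\in\mathbb R$.

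Next we find the asymptotic behaviour as $r\to\infty$. Integration of \eqref{monotone} gives
\[
\int_1^\infty\left[z^2+n^2(f-1)^2\right]\frac{dr}{r^3}<\infty .
\]
By \eqref{system} and \eqref{bounds}, $z'$ and $f'$ are bounded. Thus $z/r$ and $(f-1)/r$ are square integrable and Lipschitz as functions of $\ln r$, and they tend to zero.

It follows that $1/f$ has the same limit $\varepsilon_\infty\geq0$ as the monotone function $E/W$. By \eqref{system}, $z'\to\varepsilon_\infty$ as well. Since $z/r\to0$, we conclude that $\varepsilon_\infty=0$. Therefore $f\to\infty$, $W\sim r^2$, and $rf'/f=2rz/W\to0$.

The last limit shows that $f$ grows more slowly than any power of $r$. Hence $fz'\to1$ and $f\,(r/f)'\to1$. L'H\^opital's rule gives $z\sim r/f$, so $rf'\to2$. At both ends, therefore,
\begin{equation}
f\sim2\ln|r|,\qquad H^2\sim\frac{r^2}{2\ln|r|}.
\label{asymptotics}
\end{equation}
The areal radius $H$ diverges at both ends and attains a positive minimum, which is a throat.

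By \eqref{matter} and \eqref{psi2}, all curvature components in the rest frame are $O(r^{-2})$. Equation~\eqref{matter} also gives $\mu>|p_\parallel|$ and $\mu>p_\perp>0$. The dominant and strong energy conditions thus hold everywhere. As for the Maxwell NUT wormholes \cite{CGG}, the throat is held open by the twist term $n^2/H^3$ in \eqref{einstein}.

Different data give different geometries. The quantities $\mu$, $p_\perp$ and $\Omega^2$ are invariants of the metric, because the current is the unique timelike Ricci eigendirection. They determine $W=1/(\mu-p_\perp)$, $f=2\Omega^2/p_\perp$ and $n^2=p_\perp W^2/(2f^2)$. Evaluating $f$ and the norm of its gradient at the minimum of $W$ shows that $(|n|,f_0,|z_0|)$ are isometry invariants.

\subsection{The spinor on $\mathbb R\times S^3$}
\label{sec:sphere}

For $nk\neq0$, define
\begin{equation}
w_1:=\cP^{-1/2}e^{i\omega v},\qquad w_2:=\zeta w_1/\sqrt2 .
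\label{w}
\end{equation}
These functions satisfy $Zw_1=Zw_2=0$ and $|w_1|^2+k|w_2|^2=1$.

For $k=1$, give $v$ the period $8\pi|n|$, as in Misner's construction \cite{Misner}. Then $(w_1,w_2)$ identifies each level set of $r$ with the dense subset $w_1\neq0$ of $S^3\subset\mathbb C^2$. One checks on the coordinate functions that
\begin{equation}
\vartheta=4n\im(\bar w_1dw_1+\bar w_2dw_2),\qquad
e^{2i\omega v}Z=\tfrac1{\sqrt2}\left(w_1\partial_{\bar w_2}-w_2\partial_{\bar w_1}\right).
\end{equation}
Moreover, $\partial_v$ generates the Hopf action. The metric and the tetrad $(L,\uL,e^{2i\omega v}M)$ therefore extend smoothly to $\mathbb R\times S^3$.

This global tetrad defines a spin structure and a global dyad. In the chart, that dyad is
\begin{equation}
\hat o=e^{i\omega v}o,\qquad \hat\iota=e^{-i\omega v}\iota .
\end{equation}
The components of the field \eqref{spinor} in this dyad are smooth, nowhere vanishing functions of $r$ alone. The spinor is thus single-valued and regular on all of $\mathbb R\times S^3$. It satisfies the field equations everywhere by continuity.

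\subsection{Geodesic completeness}
\label{sec:geodesics}

The inverse metric is $2\partial_v\partial_r-f\partial_r^2-2Z\bar Z/H^2$. If $\pi$ is the momentum of a geodesic $\gamma$, then $\mathcal E:=\pi(\partial_v)$ and $\mathcal L^2:=2|\pi(Z)|^2$ Poisson-commute with the Hamiltonian. With $\epsilon:=g(\dot\gamma,\dot\gamma)$, we obtain
\begin{equation}
\dot r^2=\mathcal E^2-f\Big(\epsilon+\frac{\mathcal L^2}{H^2}\Big),\qquad
\vartheta(\dot\gamma)=\frac{\mathcal E-\dot r}{f},\qquad d\Sigma_k^2(\dot\gamma,\dot\gamma)=\frac{\mathcal L^2}{H^4}.
\end{equation}
In our solutions $f$ has no zero, $|f|\leq C(1+|r|)$, and $H$ is bounded away from zero. On a bounded interval of affine parameter, $r$ is therefore bounded. So is the speed of $\gamma$ in the complete Riemannian metric $dr^2+\vartheta^2+d\Sigma_k^2$. The velocity thus remains in a compact subset of the tangent bundle. Every geodesic, of any causal type, is complete.

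The same argument applies to family (c) with $\MN=0$ on $\mathbb R^4$, where $\vartheta^2+d\Sigma_0^2$ is a complete metric on the Heisenberg group. If in addition $\QN<0$, then
\[
g=\frac{dr^2}{|f|}-|f|\Big(\vartheta+\frac{dr}{f}\Big)^2-H^2d\Sigma_0^2 .
\]
Causal curves have bounded speed on compact $r$-intervals, so the level sets of $r$ are Cauchy surfaces. If $\MN\neq0$, the invariant $g(J,J)=4N_1N_2/(fH^4)$ of a regular spinor diverges at the zero of $f$.

\subsection{All other stationary solutions are singular}

By \eqref{matter},
\begin{equation}
R_{ab}R^{ab}=\frac{2}{W^2}+\frac{16n^4}{H^8}.
\label{ricci2}
\end{equation}
We first show that this invariant is unbounded near any finite endpoint $r_*$ of a maximal solution. Suppose not. Then $W$ and $H$ are bounded away from zero as $r\uparrow r_*$. We claim that $H$ is also bounded above.

If $kc>0$, this holds because $H''$ is bounded above. If $kc<0$, then $H$ is convex. If it were unbounded, it would increase to infinity, with $H''\leq C_1H^3$. Integration gives $H'\leq C_2H^2$, and so $H\geq C_3/(r_*-r)$. Since $W''\leq2$, the function $W$ is bounded above. Then
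\[
W''=2k-2H^2/W\leq2-C_4(r_*-r)^{-2},
\]
which would make $W$ negative. This proves the claim.

It follows that $W''$ and $H''$ are bounded. The solution then extends past $r_*$, a contradiction. Since $r$ is an affine parameter along $L$, a finite endpoint is a curvature singularity at finite affine distance.

Four cases remain.
\begin{enumerate}
\item $k=c=1$ and $W'$ has no zero. Since $W''>2$, the interval of existence cannot be $\mathbb R$.

\item $k=-1$, $c=1$. Here $W''<-2$ and $W>0$, so the interval is bounded.

\item $k=1$, $c=-1$. Suppose the solution exists on $\mathbb R$. By \eqref{system}, $z'<-1/f$. After a reflection, we may assume that $z<0$ for large $r$. There $f$ decreases, so $z\leq-C_1r$ eventually. Also, $W''<2$ gives $W\leq C_2r^2$. Hence $(\ln f)'\leq-C_3/r$, and $f\to0$. Then $W''\to-\infty$, which contradicts $W>0$.

\item $k=c=-1$. Let $d\ell=dr/\sqrt f$ be the length along the radial spacelike geodesics orthogonal to $\partial_v$. Put $F=\sqrt f$ and $Y=(FH^2)^{1/3}$. Equations \eqref{einstein} and \eqref{system} give
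\[
\frac{3Y_{\ell\ell}}{Y}\leq\frac{F_{\ell\ell}}{F}+\frac{2H_{\ell\ell}}{H}=\frac{z'}{H^2}+\frac{2fH''}{H}=-p_\parallel<0 .
\]
So $Y$ is positive and strictly concave. In at least one direction it decreases, and there $\ell$ has a finite range. Suppose that \eqref{ricci2} stayed bounded at that end. Since $Y^6=WH^2$ is bounded, $f$ would be bounded too. The end would then lie at finite $r$, which we have excluded.
\end{enumerate}

\paragraph{Global dichotomy.} \emph{For each $n\neq0$ and each point of the disc \eqref{disc}, the massless Einstein--Dirac equations have a smooth, stationary, geodesically complete solution on $\mathbb R\times S^3$. Its source is one regular, single-valued spinor that obeys the dominant energy condition. It has two ends, with the asymptotic behaviour \eqref{asymptotics} and curvature $O(r^{-2})$. In every other maximal solution of family (d), $R_{ab}R^{ab}$ is unbounded along a radial geodesic of finite affine length.}

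\section{An explicit spinorial source for the Brill metric}
\label{sec:brill}

Family (d) has $G(L,L)\neq0$, whereas the metrics \eqref{brill} have $G(L,L)=0$. By the classification, no single radial massless Dirac field sources \eqref{brill} when $k=\pm1$ and $n\QN\neq0$. We now show that two fields do.

The functions $e^{i\omega v}$, $w_1e^{i\omega v}$ and $w_2e^{i\omega v}$ all satisfy $Z_1h=0$. Their frequencies in $v$ are $\omega$, $2\omega$ and $2\omega$. On the background \eqref{brill} we may take
\[
\varphi_0=(r^2+n^2)^{-1/2}\exp\left[\tfrac i2\arctan(r/n)\right].
\]
For a real constant $\kappa$, the following are therefore exact solutions of the massless Dirac equation:
\begin{equation}
(\chi_1,\eta_1)=\kappa\varphi_0\,(\sqrt2\,\hat o,\;w_1\hat o),\qquad
(\chi_2,\eta_2)=\kappa\varphi_0\times\begin{cases}(0,\;w_2\hat o),&k=1,\\ (w_2\hat o,\;0),&k=-1.\end{cases}
\label{twofields}
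\end{equation}
Since $|w_1|^2+k|w_2|^2=1$, the sums in \eqref{Tsum} are
\begin{equation}
S=\kappa^2(2-1)=\kappa^2,\qquad I=\kappa^2(2\omega-2\omega)=0 .
\end{equation}
The only nonzero components of the total stress tensor are thus
\[
T(L,\uL)=T(M,\bar M)=n\kappa^2/H^4 .
\]
This is the Einstein tensor of \eqref{brill} with $\QN=n\kappa^2$. Charge conjugation of both fields gives $\QN=-n\kappa^2$.

The function $f$ does not appear in \eqref{twofields}, so the fields are smooth across the zeros of $f$ in the chart \eqref{metric}. For $k=1$ they are globally defined on $\mathbb R\times S^3$, by Section~\ref{sec:sphere}.

\paragraph{Two-field source.} \emph{Every metric \eqref{brill} with $k=\pm1$ and $n\QN\neq0$ solves the Einstein--Dirac equations with the two neutral massless fields \eqref{twofields} or their conjugates. The solution is smooth for all $r\in\mathbb R$ and has no Maxwell field. Among radial fields, two is the smallest possible number.}

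\section{Conclusion}
\label{sec:conclusion}

The covariant fluid equations are necessary for a Dirac field on an LRS spacetime, but they are not sufficient. The phase must also satisfy \eqref{phase}, which ties its frequency to the sheet curvature and the NUT parameter. For a regular spinor of any mass, the Einstein equations then give $k\xi=0$. A single field that both rotates and twists therefore requires flat sheets.

For massless radial fields we have obtained the full local classification. The spherical and hyperbolic charged NUT metrics of Ref.~\cite{BCDD} do not belong to it. They are recovered with two fields, including the cases with horizons, where the polar modulus of that paper diverges.

With one field and curved sheets, the nonsingular solutions are exactly the wormholes parametrized by $n$ and the disc \eqref{disc}. They are geodesically complete and obey the dominant energy condition. They are not asymptotically flat, because $f$ grows logarithmically, and their Hopf fibres are closed timelike curves.

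We have not treated non-radial currents or the stability of these solutions. It also remains open whether a nonzero mass can localize the spinor and produce asymptotically Taub--NUT ends.

\appendix
\section{Curvature of the twisted metrics}
\label{app}

For $n\neq0$ we have $\ur=f\varrho/2$. Inserting \eqref{connection} into the Newman--Penrose equations \cite{NP} gives
\begin{align*}
\Phi_{00}&=\varrho'-\varrho^2=\frac{n^2}{H^4}-\frac{H''}{H},\\
\Phi_{22}&=\tfrac12f\,\ur'-\ur^2-\tfrac12f'\ur=\tfrac14f^2\Phi_{00},\\
\Psi_2+2\Lambda&=\ur'-\bar\varrho\,\ur,\\
\Phi_{11}-\Lambda+\operatorname{Re}\Psi_2&=\tfrac14f'',\\
\Phi_{11}+\Lambda-\operatorname{Re}\Psi_2&=\frac{k}{2H^2}-\frac{fH'^2}{2H^2}+\frac{3n^2f}{2H^4},
\end{align*}
where $\Lambda$ is the Newman--Penrose curvature scalar. The Einstein tensor has the components
\begin{align*}
G(L,L)&=2\Phi_{00},& G(\uL,\uL)&=2\Phi_{22},\\
G(L,\uL)&=2\Phi_{11}+6\Lambda,& G(M,\bar M)&=2\Phi_{11}-6\Lambda .
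\end{align*}
Together with $R=2G(M,\bar M)-2G(L,\uL)$, these give \eqref{Gnull} and \eqref{Gtrace}.

On family (d), $\Lambda=0$ and $f\Phi_{00}=kc/W$. The only Weyl scalar is then
\begin{equation}
\Psi_2=\frac12f'\varrho+\frac{inf\varrho}{H^2}+\frac{kc}{2W}.
\label{psi2}
\end{equation}
On the solutions of Section~\ref{sec:existence}, both $f'$ and $\varrho$ are $O(1/|r|)$, and $f/H^2=O(r^{-2}\ln^2|r|)$. Hence $\Psi_2=O(r^{-2})$.

\end{document}
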